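\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Invariance principle for biased Bootstrap Random Walks\\
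with a growing number of iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many Brownian motions can be obtained by recycling $n$ tosses of a biased coin through a cellular automaton. Applying the three-dot rule $K$ times in each direction, and summing along rows, gives the $(2K+1)$-dimensional Bootstrap Random Walk. Collevecchio, Hamza and Liu proved an invariance principle for this process when $K$ is fixed.

Here $K$ may grow with $n$. We show that the centred and re-scaled walk can be coupled with a $(2K+1)$-dimensional Brownian motion, so that the uniform distance between paths vanishes in quadratic mean over the rows, if and only if $K=o(n)$. When $K=o(n/\log^8n)$, the distance can be made to vanish in all rows at once. For a biased coin this stronger conclusion requires $K\log\log K=o(n)$. Both couplings come with explicit rates.
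\end{abstract}

\section{Introduction}

The purpose of this paper is to find out for how many iterations the invariance principle for the Bootstrap Random Walk (BRW) remains true. The model starts from i.i.d.\ signs with mean $2p-1$, $p\in(0,1)$, which form row $0$ of an array. Passing to partial products moves one row down, and passing to products of neighbours moves one row up. The partial sums along row $k$ form a process $(S^{(k)}_m)_m$. All these processes are functions of row $0$.

Collevecchio, Hamza and Shi \cite{CHS} introduced the model for $p=1/2$ and found that finitely many rows, once re-scaled, converge to independent Brownian motions. Collevecchio, Hamza and Liu \cite{CHL} treated every $p$. Their main theorem says that, for fixed $K$, the rows $-K,\ldots,K$ converge to a Brownian motion with an explicit covariance matrix $\Sigma$. The proof applies the functional central limit theorem to a Markov chain with $2^{2K+1}$ states, and gives no information on the dependence on $K$.

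Some restriction on $K$ is unavoidable, since the first $n$ columns of the array take only $2^n$ values, however many rows are kept. Counting shows that a joint Brownian approximation requires $K=o(n)$. We prove that this condition is also sufficient, for every $p$, when the error is averaged over the rows. In other words, the automaton needs only an arbitrarily slowly diverging number of tosses per Brownian path. If the error is measured in the worst row, we lose only a power of $\log n$, and we show that some loss must occur when $p\neq1/2$.

We replace the Markov chain by a martingale. Its increments are one-dimensional given the past, so it embeds in a continuous martingale. Every entry of the bracket of the latter fluctuates on the scale $\sqrt n$, uniformly in $K$. The main step is to turn this entrywise information into a Gaussian coupling in a dimension close to $n$, without any estimate in operator norm.

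Section \ref{S:model} contains the definitions, the statements and a discussion of related work. In Section \ref{S:mart} we construct the martingale and prove the lower bounds. The couplings are built in Section \ref{S:inv}. Two combinatorial lemmas are left to the Appendix.

\section{Model set-up and main results}\label{S:model}

\subsection{The model}

Fix $p\in(0,1)$ and put $r=2p-1$ and $\sigma^2=1-r^2$. The letters $C,c$ denote positive constants that depend only on $p$, and $\|\cdot\|_q$ is the norm of $L^q(\P)$. Let $(\xi_m)_{m\geq1}$ be i.i.d.\ with $\P(\xi_m=1)=p=1-\P(\xi_m=-1)$. The array is determined by
$$\eta_{0,m}=\xi_m,\qquad \eta_{k,0}=1,\qquad \eta_{k,m}=\eta_{k,m-1}\,\eta_{k-1,m},\qquad k\in\mathbb{Z},\ m\geq1,$$
and $S^{(k)}_m=\eta_{k,1}+\cdots+\eta_{k,m}$.

It is convenient to encode products of the $\xi_m$ by power series over $\F_2$. For $g=\sum_ix^{a_i}\in\F_2[[x]]$, where $a_0<a_1<\cdots$ is a finite or infinite sequence, let
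\begin{equation}\label{chi}
\chi_m(g)=\prod_{i:\,a_i<m}\xi_{m-a_i},\qquad w_m(g)=\#\{i:a_i<m\},\qquad g^{[i]}=\sum_{j>i}x^{a_j-a_i},
\end{equation}
and let $w(g)=\lim_mw_m(g)\leq\infty$ be the number of terms of $g$. With the conventions $0^0=1$ and $r^\infty=0$, we have
$$\chi_m(f)\chi_m(g)=\chi_m(f+g),\qquad \E[\chi_m(g)]=r^{w_m(g)}\longrightarrow r^{w(g)}.$$
Written additively, the rule multiplies the generating series of a row by $1+x$ at each step upward. Therefore
$$\eta_{k,m}=\chi_m(P_k),\qquad\text{where } P_k=(1+x)^{-k}.$$
We denote the exponents of $P_k$ by $0=a_{k,0}<a_{k,1}<\cdots$, and set $f_{k,i}=P_k^{[i]}$. Sums involving $f_{k,i}$ run over $0\leq i<w(P_k)$.

\subsection{The main results}

Let $K\geq1$ and $d=2K+1$. Vectors of $\R^d$ are indexed by $-K,\ldots,K$. Put $\bar S^{(k)}_m=S^{(k)}_m-\E[S^{(k)}_m]$, interpolate linearly between integer times, and define
$$U_n(t)=\frac1{\sqrt n}\big(\bar S^{(-K)}_{nt},\ldots,\bar S^{(K)}_{nt}\big),\qquad t\in[0,1].$$
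Let $W$ be a $d$-dimensional Brownian motion with covariance matrix
\begin{equation}\label{Sigma}
\Sigma(k,\ell)=\sigma^2\sum_{i,j}r^{i+j}\,r^{w(f_{k,i}+f_{\ell,j})}.
\end{equation}
This is the matrix of \cite{CHL} in a different form (see Remark \ref{R:centre}). It is the identity when $p=1/2$. For a coupling of $U_n$ and $W$, we consider the two errors
\begin{align*}
\Delta_2&=\Big(\frac1d\sum_{|k|\leq K}\sup_{t\leq1}\big|U_n^{(k)}(t)-W^{(k)}(t)\big|^2\Big)^{1/2},\\
\Delta_\infty&=\max_{|k|\leq K}\,\sup_{t\leq1}\big|U_n^{(k)}(t)-W^{(k)}(t)\big|.
\end{align*}
For fixed $K$, the existence of couplings under which either error tends to $0$ in probability is equivalent to the weak convergence of $U_n$ to $W$.

Our first result limits what any coupling can achieve.

\begin{Theorem}\label{T:lower}
\begin{enumerate}
\item For all $n,K\geq1$ and every coupling,
$$\P\Big(\Delta_2\geq c\sqrt{(K/n)\wedge1}\Big)\geq1-2^{-n}.$$
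\item Let $p\neq1/2$, and let $K=K_n\to\infty$ with $K\leq n$. For every sequence of couplings,
$$\P\Big(\Delta_\infty\geq c\sqrt{(K/n)\log\log K}\Big)\longrightarrow1.$$
\end{enumerate}
\end{Theorem}

The second, and main, result is the invariance principle.

\begin{Theorem}\label{T:main}
\begin{enumerate}
\item For all $1\leq K\leq n$ there is a coupling such that
$$\|\Delta_2\|_2\leq C\,(K/n)^{1/10}.$$
Consequently, given a sequence $K=K_n$, there exist couplings with $\Delta_2\to0$ in probability if and only if $K=o(n)$.
\item For all $n\geq3$ and $1\leq K\leq n/\log^8n$ there is a coupling such that, with $q=4+\log n$,
$$\|\Delta_\infty\|_q\leq C\,\Big(\frac{K\log^8n}{n}\Big)^{1/6}.$$
\end{enumerate}
\end{Theorem}

The threshold for $\Delta_2$ is thus exact. The threshold for $\Delta_\infty$ is determined only up to a power of $\log n$. We do not claim that the exponents $1/10$ and $1/6$ are optimal.

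\begin{Remark}\label{R:centre}
In \cite{CHL}, $S^{(k)}_m$ is centred by $m\mu(k)$, where $\mu(k)=r^{w(P_k)}$. By Proposition \ref{P:approx}, this changes each component of $U_n$ by at most $CK/\sqrt n$. Hence, with that centring, we still obtain $\Delta_\infty\to0$ whenever $K=o(\sqrt n)$. The case of fixed $K$ is the invariance principle of \cite{CHL}, so the two covariance matrices agree.

If $p\neq1/2$, the linear centring cannot give $\Delta_\infty\to0$ beyond this range. Suppose that $K\geq a\sqrt n$ along a subsequence, with $a>0$, and take a power of two $k\in[a\sqrt n/2,a\sqrt n]$. Then $P_k=1/(1+x^k)$, so $\mu(k)=0$ and $\eta_{k,m}=\xi_m$ for $m\leq k$. Thus $|S_k^{(k)}|/\sqrt n\geq|r|a/4$ with probability tending to one, whereas $W^{(k)}(k/n)\to0$ in probability.
\end{Remark}

Here are two consequences for the downward rows. Neither limit depends on $p$.

\begin{corollary}\label{C:cor}
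Let $K=K_n\to\infty$.
\begin{enumerate}
\item If $K=o(n)$, the empirical measure of the paths $U_n^{(1)},\ldots,U_n^{(K)}$ converges weakly, in probability, to the standard Wiener measure on $C[0,1]$.
\item Let $\alpha_K=\sqrt{2\log K}$ and $b_K=\alpha_K-\log(4\pi\log K)/(2\alpha_K)$. If $K=o(n/\log^{11}n)$, then for every $y\in\R$,
$$\P\Big(\max_{1\leq k\leq K}U_n^{(k)}(1)\leq b_K+y/\alpha_K\Big)\longrightarrow\exp(-e^{-y}).$$
\end{enumerate}
\end{corollary}

\subsection{Literature review}

\subsubsection{Bootstrap Random Walks and the three-dot system}

Later work on the BRW has enlarged the class of recycling rules. Collevecchio, Hamza, Shi and Williams \cite{CHSW} characterise the adapted rules for which a symmetric walk and its recycled copy converge to a planar Brownian motion. Hamza and Tournier \cite{HT} study randomly chosen rules. The limit theorems of both papers concern a pair of walks with $p=1/2$. For Ledrappier's three-dot system \cite{Led} under Haar measure, Cohen and Conze \cite{CC} prove a central limit theorem for scalar sums over sets of sites. To our knowledge, the joint law of a growing number of rows has not been treated before, even for $p=1/2$.

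\subsubsection{Gaussian couplings in high dimension}

Central limit theorems over rectangles, such as \cite{SS}, allow a very large dimension but do not provide a coupling. Cattaneo, Masini and Underwood \cite{CMU} give a Yurinskii coupling for the terminal value of a general martingale. Applied to our martingale in the maximum norm, their bound is informative only if $K=o(n^{1/2})$, or $K=o(n^{2/3})$ when $p=1/2$. It also needs the bracket to concentrate in operator norm. Eldan, Mikulincer and Zhai \cite{EMZ} use martingale embeddings for sums of independent vectors. Closest to our setting, Basu Roy Chowdhury and Ganguly \cite{BG} use scalar Skorokhod embeddings to couple, in the maximum norm, sums of deterministic vectors with independent random coefficients. We also exploit increments of rank one, but our vectors depend on the past.

Several other ingredients are known. Martingale approximation goes back to Gordin \cite{Gor}. Completing a martingale by a conditionally Gaussian vector (Proposition \ref{P:complete}) is a standard device, used for instance in \cite{CMU,FKS}. In Proposition \ref{P:freeze} we freeze saturated directions one after another, as Lovett and Meka \cite{LM} do with linear constraints. The matrix flow in Proposition \ref{P:damp} is modelled on the Kalman--Bucy filter \cite{KB} and on Eldan's stochastic localisation \cite{Eld}, and its error is estimated by chaining of Rademacher--Menshov type.

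\section{A martingale set-up}\label{S:mart}

We use two classical inequalities, valid for $q\geq2$ with absolute constants. If $X$ is a real martingale started at $0$ with increments bounded by $b$, the Azuma--Hoeffding and Doob inequalities give
\begin{equation}\label{azuma}
\big\|\max_{j\leq m}|X_j|\big\|_q\leq Cb\sqrt{qm}.
\end{equation}
If $X$ is a real continuous martingale started at $0$, then (see \cite{BY})
\begin{equation}\label{bdg}
\big\|\sup_{s\leq t}|X_s|\big\|_q\leq C\sqrt q\,\big\|\br X_t\big\|_{q/2}^{1/2}.
\end{equation}
For matrices, $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm, $\|\cdot\|_{\tr}$ the trace norm, and $\preceq$ the positive semidefinite order. We write $|\cdot|$ for the Euclidean norm and $(e_k)$ for the canonical basis.

Let $\theta(v)$ be the sum of the binary digits of $v$. For $k\geq1$, let $T_k$ be the least power of two that is at least $k$, and put $T=T_K<2K$. Since $(1+x)^T=1+x^T$,
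\begin{equation}\label{period}
P_k=\frac{(1+x)^{T-k}}{1+x^T},\qquad1\leq k\leq K.
\end{equation}
So the coefficients of these series are $T$-periodic, and every multiple of $T$ is an exponent. For $-K\leq k\leq0$, $P_k$ is a polynomial of degree at most $T$. In both cases $a_{k,i}\leq iT$.

If $f\in\F_2[[x]]$ has no constant term, then $\chi_m(f)$ depends only on $\xi_1,\ldots,\xi_{m-1}$. Hence
$$X_m(f)=\sum_{s=1}^m(\xi_s-r)\chi_s(f),\qquad X_m(f)=0\text{ for }m\leq0,$$
is a martingale with increments bounded by $2$.

\begin{Prop}\label{P:tele}
Let $g=\sum_ix^{a_i}$ be any element of $\F_2[[x]]$. Then
\begin{equation}\label{tele}
\sum_{s=1}^m\big(\chi_s(g)-\E[\chi_s(g)]\big)=\sum_ir^iX_{m-a_i}\big(g^{[i]}\big).
\end{equation}
Moreover, for $m\geq0$, $L\geq1$ and $q\geq2$, with $C$ independent of $g$,
\begin{equation}\label{subg}
\Big\|\max_{j\leq L}\Big|\sum_{s=m+1}^{m+j}\big(\chi_s(g)-\E[\chi_s(g)]\big)\Big|\Big\|_q\leq C\sqrt{qL}.
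\end{equation}
\end{Prop}
\begin{proof}
Replace the factors $\xi_{s-a_0},\xi_{s-a_1},\ldots$ of $\chi_s(g)$ by $r$, one at a time. This gives
$$\chi_s(g)-r^{w_s(g)}=\sum_{i:\,a_i<s}r^i(\xi_{s-a_i}-r)\prod_{j>i:\,a_j<s}\xi_{s-a_j}.$$
The last product is $\chi_{s-a_i}(g^{[i]})$, and summation over $s$ yields \eqref{tele}. For \eqref{subg}, apply \eqref{azuma} to each term and use $\sum_i|r|^i<\infty$.
\end{proof}

Removing the time shifts from \eqref{tele} leads to the $\R^d$-valued martingale
$$M_m=\sum_{s=1}^m(\xi_s-r)V_s,\qquad\text{where } V_s(k)=\sum_ir^i\chi_s(f_{k,i}).$$
The vector $V_s$ is predictable and $|V_s(k)|\leq1/(1-|r|)$.

\begin{Prop}\label{P:approx}
For $|k|\leq K$, $m\geq0$ and $q\geq2$,
$$\big\|\bar S^{(k)}_m-M_m(k)\big\|_q\leq C\sqrt{qK}\qquad\text{and}\qquad\big|\E[S_m^{(k)}]-m\mu(k)\big|\leq CK.$$
\end{Prop}
\begin{proof}
By \eqref{tele}, $M_m(k)-\bar S_m^{(k)}=\sum_ir^i\big(X_m(f_{k,i})-X_{m-a_{k,i}}(f_{k,i})\big)$. By \eqref{azuma}, its norm is at most $C\sum_i|r|^i\sqrt{qiT}$. The second quantity is at most $\sum_{s\geq1}|r^{w_s(P_k)}-r^{w(P_k)}|$. If $k\leq0$, the terms with $s>K$ vanish. If $k\geq1$, the $s$-th term is at most $|r|^{\lceil s/T\rceil}$.
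\end{proof}

The covariance matrix of the $m$-th increment of $M$ is
$$\Sigma_m(k,\ell)=\sigma^2\,\E[V_m(k)V_m(\ell)]=\sigma^2\sum_{i,j}r^{i+j}\,r^{w_m(f_{k,i}+f_{\ell,j})}.$$
It converges to $\Sigma$, which is therefore positive semidefinite. The entries of $\Sigma_m$ and $\Sigma$ are bounded by $C$. Put $\rho=|r|\vee\frac12$.

\begin{Prop}\label{P:cov}
\begin{enumerate}
\item If $k\neq\ell$ and $k\vee\ell\geq1$, then $\Sigma(k,\ell)=0$. For $k\geq1$ and $\omega_k=2^{\theta(T_k-k)}$,
$$\Sigma(k,k)=\frac{1+r^{\omega_k}}{1-r^{\omega_k}}\geq\frac{1-|r|}{1+|r|}.$$
\item For $|k|,|\ell|\leq K$ and $m\geq1$, $|\Sigma_m(k,\ell)-\Sigma(k,\ell)|\leq C\rho^{m/T}$.
\item For $m\geq1$, $\|\Sigma_m-\Sigma\|_{\tr}\leq Cd\rho^{m/T}$.
\end{enumerate}
\end{Prop}
The first item is equivalent to formulas of \cite{CHL}. The third gains a factor $\sqrt d$ over what the second implies, and this gain is used to reach all $K=o(n)$.
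\begin{proof}
Let $g=f_{k,i}+f_{\ell,j}$. Its coefficients of degree greater than $T$ are $T$-periodic, so
$$g=g_0+\frac{x^{T+1}u}{(1+x)^T},\qquad\deg g_0\leq T,\quad\deg u<T.$$
The series $f_{k,i}$ differs from $x^{-a_{k,i}}P_k$ by a Laurent polynomial. Hence, if $k\geq1$ and $\ell<k$, the rational function $g$ has a pole of order exactly $k$ at $x=1$. In that case $u$ vanishes at $1$ to order exactly $T-k$, and Lemma \ref{L:weight} gives
\begin{equation}\label{wu}
w(u)\geq2^{\theta(T-k)}.
\end{equation}

\emph{Item 1.} If $k\geq1$ and $\ell<k$, then $w(g)=\infty$ for all $i,j$, so $\Sigma(k,\ell)=0$. Now let $k=\ell\geq1$. By \eqref{period} with $T_k$ in place of $T$, and by Lemma \ref{L:weight}, $a_{k,i+\omega_k}=a_{k,i}+T_k$. Thus $g=0$ if $\omega_k$ divides $i-j$. Otherwise $T_k$ does not divide $a=|a_{k,i}-a_{k,j}|$, and $1+x^a$ vanishes at $1$ to order at most $T_k/2<k$. Then $g$ has a pole at $1$ and $w(g)=\infty$. It follows that
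$$\Sigma(k,k)=\sigma^2\sum_{\omega_k\mid i-j}r^{i+j}=1+2\sum_{s\geq1}r^{s\omega_k}.$$

\emph{Items 2 and 3.} For $m\leq2T$ both follow from the boundedness of the entries, since $\|\Sigma_m-\Sigma\|_{\tr}\leq\tr\Sigma_m+\tr\Sigma$. Let $m>2T$ and $\nu=\lfloor(m-1)/T\rfloor-1$, so that $\nu\geq1$ and $\nu\geq m/T-2$. If $u=0$, then $w_m(g)=w(g)$. If $u\neq0$, then $w(g)=\infty$ and $w_m(g)\geq\nu w(u)\geq\nu-1+w(u)$. This proves item 2.

It also shows that the entries of $\Sigma_m-\Sigma$ with $k,\ell\leq0$ vanish, and, by \eqref{wu}, that those with $k\geq1$ and $\ell<k$ are at most $C\rho^\nu\rho^{2^{\theta(T-k)}}$ in absolute value. So $\Sigma_m-\Sigma$ is the sum of its diagonal part, which has trace norm at most $Cd\rho^\nu$, and of
$$\sum_{k=1}^K(e_kv_k^\top+v_ke_k^\top),\qquad\text{where } |v_k|\leq C\sqrt d\,\rho^\nu\rho^{2^{\theta(T-k)}}.$$
Since $\|e_kv_k^\top\|_{\tr}=|v_k|$, item 3 follows from Lemma \ref{L:sum}.
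\end{proof}

We now pass to continuous time. Let $B^1,B^2,\ldots$ be independent standard real Brownian motions, and let $\tau_m$ be the exit time of $B^m$ from $(-1-r,1-r)$. We realise row $0$ as $\xi_m=r+B^m(\tau_m)$. The $\tau_m$ are i.i.d., have mean $\sigma^2$, and have a finite exponential moment. With $\varphi(s)=s/(1-s)$ and $\varphi(1)=\infty$, set
$$M_t=M_{m-1}+B^m\big(\tau_m\wedge\varphi(t-m+1)\big)V_m,\qquad t\in[m-1,m].$$
Let $\cG_t$ be generated by $B^1,\ldots,B^{m-1}$ and by $B^m$ up to time $\varphi(t-m+1)$, with the usual augmentation. Then $M$ is a continuous $(\cG_t)$-martingale that agrees with the previous one at integer times. Its matrix bracket $A=\br M$ satisfies
$$A_t=A_{m-1}+\big(\tau_m\wedge\varphi(t-m+1)\big)V_mV_m^\top,\qquad\E[A_m-A_{m-1}]=\Sigma_m.$$

\begin{Prop}\label{P:bracket}
For all integers $0\leq s<t$, all $k,\ell$ and all $q\geq2$,
$$\Big\|\sup_{u\in[s,t]}\Big|A_u(k,\ell)-A_s(k,\ell)-\sum_{m=s+1}^{\lfloor u\rfloor}\Sigma_m(k,\ell)\Big|\Big\|_q\leq Cq\sqrt{t-s}.$$
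\end{Prop}
\begin{proof}
Let $v_m=V_m(k)V_m(\ell)$. Up to an error of at most $C\max_{s<m\leq t}\tau_m$, the expression inside the absolute value equals
$$\sum_{m=s+1}^{\lfloor u\rfloor}(\tau_m-\sigma^2)v_m+\sigma^2\sum_{m=s+1}^{\lfloor u\rfloor}(v_m-\E[v_m]).$$
The error has norm at most $C(t-s)^{1/q}\|\tau_1\|_q\leq Cq\sqrt{t-s}$. Since $v_m=\sum_{i,j}r^{i+j}\chi_m(f_{k,i}+f_{\ell,j})$, the second sum is controlled by \eqref{subg}.

The first sum is a martingale. Let $Y$ be its value at $u=t$ divided by $\sqrt{t-s}$. For small $|a|$ we have $\E[e^{a(\tau_1-\sigma^2)}]\leq e^{Ca^2}$. As $v_m$ is bounded and predictable, successive conditioning gives $\E[e^{\pm cY}]\leq C$. Hence $\|Y\|_q\leq Cq$, and Doob's inequality finishes the proof.
\end{proof}

\subsection*{Proof of Theorem \ref{T:lower}}

By Proposition \ref{P:cov}, $W^{(1)},\ldots,W^{(K)}$ are independent, with variances at least $\sigma_0^2=(1-|r|)/(1+|r|)$.

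\begin{enumerate}
\item Let $J=\lceil n/K\rceil$ and $D=KJ\geq n$. Consider the $D$ coefficients of $W^{(1)},\ldots,W^{(K)}$ along the orthonormal functions $\sqrt2\sin((j-\frac12)\pi t)$, $1\leq j\leq J$, of $L^2[0,1]$. By the Karhunen--Lo\`eve expansion they are independent Gaussian variables, with variances at least $s^2=\sigma_0^2/(\pi J)^2$. Their joint density is at most $(2\pi s^2)^{-D/2}$.

A ball of radius $R$ in $\R^D$ has volume at most $(2\pi eR^2/D)^{D/2}$. For $R^2=Ds^2/(16e)$, any such ball therefore has probability at most $4^{-D}\leq4^{-n}$. The corresponding vector of coefficients of $U_n$ takes at most $2^n$ values. So, with probability at least $1-2^{-n}$, the Gaussian vector is at distance at least $R$ from all of them. On this event Bessel's inequality gives $\Delta_2^2\geq R^2/d\geq c/J$, and $1/J\geq\frac12((K/n)\wedge1)$.

\item Let $H=2^h$ be the largest power of two not exceeding $K$, and let $k_j=H-2^j$ for $0\leq j\leq h-2$. Then $T_{k_j}=H$ and $\omega_{k_j}=2$, so $\Sigma(k_j,k_j)=\gamma^2$ with $\gamma=\sqrt{(1+r^2)/(1-r^2)}>1$. Also $P_{k_j}\equiv1+x^{2^j}$ modulo $x^H$. Setting $\xi_m=1$ for $m\leq0$, we get
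$$\bar S_H^{(k_j)}=\sum_{m=1}^H(\xi_m-r)\xi_{m-2^j}+r\sum_{m=1}^{H-2^j}(\xi_m-r).$$
Put $y=\sqrt{2H\log h}$ and $\varepsilon=(\gamma-1)/4$. Given the past, each term of the first sum is centred and lies in an interval of length $2$. By the Azuma--Hoeffding inequality, this sum exceeds $(1+\varepsilon)y$ for some $j$ with probability at most $h^{1-(1+\varepsilon)^2}\to0$. By Kolmogorov's inequality, the second term is at most $\varepsilon y$ for all $j$, with probability tending to one.

On the other hand, the $h-1$ variables $\sqrt n\,W^{(k_j)}(H/n)$ are i.i.d.\ $\cN(0,\gamma^2H)$. Their maximum exceeds $(\gamma-\varepsilon)y$ with probability tending to one. On the intersection of these events $\Delta_\infty\geq\varepsilon y/\sqrt n$, which is the claim.\qed
\end{enumerate}

\section{The invariance principle}\label{S:inv}

We cut time into blocks of length $L$. In each block we modify $M$ slightly, so that its bracket stays below a deterministic matrix. The modified martingale can then be completed to an exactly Gaussian vector.

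The next three propositions are general. In them, $M$ stands for any continuous square-integrable martingale in $\R^d$, started at $0$, with respect to a filtration $(\cH_t)_{t\in[0,L]}$, and $A=\br M$. The vector $\zeta$ has law $\cN(0,I)$ and is independent of $\cH_L$.

\begin{Prop}\label{P:complete}
Suppose that $A_L\preceq\Gamma$ almost surely, for a deterministic matrix $\Gamma$. Then $Z=M_L+(\Gamma-A_L)^{1/2}\zeta$ has law $\cN(0,\Gamma)$ and is independent of $\cH_0$.
\end{Prop}
\begin{proof}
For $u\in\R^d$, the process $\mathcal E_t=\exp(\mathrm{i}u^\top M_t+\frac12u^\top A_tu)$ is a bounded local martingale, hence a martingale. Moreover $\E[e^{\mathrm{i}u^\top Z}\mid\cH_L]=e^{-u^\top\Gamma u/2}\mathcal E_L$. Conditioning on $\cH_0$ leaves $e^{-u^\top\Gamma u/2}$.
\end{proof}

The first modification controls the Euclidean error, with no logarithmic loss.

\begin{Prop}\label{P:freeze}
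Let $\delta\in(0,1]$, $\Gamma=\E[A_L]$ and $\Gamma'=(1+\delta)\Gamma+\delta LI$. There is an $\cH_L\vee\sigma(\zeta)$-measurable vector $Z$ with law $\cN(0,\Gamma')$, independent of $\cH_0$, such that
$$\E\big[|M_L-Z|^2\big]\leq\delta(\tr\Gamma+Ld)+\frac4{\delta^2L}\,\E\big[\|A_L-\Gamma\|_\HS^2\big].$$
\end{Prop}
\begin{proof}
We construct a martingale $\tM$, started at $0$, such that $R_t=\Gamma'-\br\tM_t\succeq0$. Let $t_0=0$. Suppose that $\tM$ has been defined up to a stopping time $t_j$, and let $\Pi_j$ be the orthogonal projection onto $\ker R_{t_j}$. In particular $\Pi_0=0$. After $t_j$, set
$$d\tM_t=(I-\Pi_j)\,dM_t.$$
Then $R_t\Pi_j$ remains zero. The restriction of $R_t$ to $\ker\Pi_j$ is positive definite at time $t_j$. Let $t_{j+1}$ be the first time at which it is singular. If there is no such time, we continue up to $L$ and stop. By continuity $R_t\succeq0$ throughout. At each switching time the kernel grows strictly, so there are at most $d$ switches. Let $\Pi$ be the last projection. Since the projections increase,
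\begin{equation}\label{lost}
\tr A_L-\tr\br\tM_L=\tr\br{M-\tM}_L\leq\tr(\Pi A_L).
\end{equation}

Let $u$ be a unit vector in the range of $\Pi_{j+1}-\Pi_j$. Then $R_{t_{j+1}}u=0$, and $\Pi_iu=0$ for $i\leq j$. Hence
$$u^\top\Gamma'u=u^\top\br\tM_{t_{j+1}}u=u^\top A_{t_{j+1}}u\leq u^\top A_Lu.$$
In other words, $z_u=u^\top(A_L-\Gamma)u$ satisfies $z_u\geq\delta(u^\top\Gamma u+L)$. It follows that
$$u^\top A_Lu=u^\top\Gamma u+z_u\leq\frac{2z_u}\delta\leq\frac{2z_u^2}{\delta^2L}.$$
The range of $\Pi$ has an orthonormal basis made of such vectors. Summing over it, we obtain
\begin{equation}\label{lost2}
\tr(\Pi A_L)\leq\frac2{\delta^2L}\|A_L-\Gamma\|_\HS^2.
\end{equation}

Take $Z=\tM_L+R_L^{1/2}\zeta$ and apply Proposition \ref{P:complete} to $\tM$. By \eqref{lost},
$$\E\big[|M_L-Z|^2\big]=\E\big[\tr\br{M-\tM}_L+\tr R_L\big]\leq\tr(\Gamma'-\Gamma)+2\E[\tr(\Pi A_L)],$$
and \eqref{lost2} gives the result.
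\end{proof}

This construction does not say how the error is shared among the coordinates. To control each of them we damp the martingale gradually.

\begin{Prop}\label{P:damp}
Let $L\geq1$ and $h\geq d$ be integers such that $h$ and $L+h$ are powers of two. Let $q\geq2\vee\log(L+h)$, $\varepsilon\in(0,1]$ and $\beta>0$, and let $G\succeq\varepsilon I$ be deterministic. Assume that $A_t-\varepsilon tI$ is nondecreasing for $\preceq$, and that $E_t=A_t-tG$ satisfies
\begin{equation}\label{hyp}
\Big\|\sup_{u\in[s,t]}|E_u(k,\ell)-E_s(k,\ell)|\Big\|_q\leq\beta\sqrt{t-s}
\end{equation}
for all $k,\ell$ and all integers $0\leq s<t\leq L$. Then there is a continuous martingale $\tM$, started at $0$, such that $R=(L+h)G-\br\tM_L\succeq0$ and, for every $k$,
$$\big\|\br{M-\tM}_L(k,k)+R(k,k)\big\|_{q/2}\leq h\big(1+G(k,k)\big)+\frac{C\beta^2d}{\varepsilon}\log^3(L+h).$$
The constant $C$ is absolute.
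\end{Prop}
\begin{proof}
\emph{Step 1: construction.} Let $\lambda_t=L+h-t$ and
$$Q_t=\frac G{L+h}+\int_0^t\frac{dA_s}{\lambda_s^2},\qquad Y_t=\int_0^t\frac{dE_s}{\lambda_s^2}.$$
Since $\int_0^t\lambda_s^{-2}ds=\lambda_t^{-1}-(L+h)^{-1}$, the assumptions give
\begin{equation}\label{Q}
Q_t=\lambda_t^{-1}G+Y_t,\qquad Q_t\succeq\varepsilon\lambda_t^{-1}I.
\end{equation}
The process $Q$ is continuous and of finite variation, so
$$d\Lambda_t:=-d(Q_t^{-1})=\lambda_t^{-2}Q_t^{-1}\,dA_t\,Q_t^{-1}$$
is a measure with positive semidefinite values. Define
$$\tM_t=\int_0^t\lambda_s^{-1}GQ_s^{-1}\,dM_s.$$
The integrand is bounded, and $\br\tM_L=G(Q_0^{-1}-Q_L^{-1})G$. Therefore $R=GQ_L^{-1}G\succeq0$.

Fix $k$ and put $y_t=Y_te_k$. By \eqref{Q}, $I-\lambda_t^{-1}GQ_t^{-1}=Y_tQ_t^{-1}$, whence
\begin{equation}\label{err}
\br{M-\tM}_L(k,k)=\int_0^L\lambda_t^2\,y_t^\top d\Lambda_t\,y_t.
\end{equation}
Substituting $G=h(Q_L-Y_L)$ in $R$, we find $R=hG-h^2Y_L+h^2Y_LQ_L^{-1}Y_L$. Using \eqref{Q} and $h^2|y_L|\leq h+h^3|y_L|^2$, we deduce
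\begin{equation}\label{Rkk}
R(k,k)\leq h\big(1+G(k,k)\big)+2\varepsilon^{-1}h^3|y_L|^2.
\end{equation}

\emph{Step 2: the size of $y$.} Write $h=2^{j_0}$, $L+h=2^J$ and $t_j=L+h-2^j$. The intervals $I_j=[t_{j+1},t_j]$, $j_0\leq j<J$, cover $[0,L]$. The length of $I_j$ is $2^j$, and $2^j\leq\lambda_t\leq2^{j+1}$ on it. For integers $s<t$ in $I_j$, integration by parts gives
$$\sup_{u\in[s,t]}|y_u-y_s|\leq2\cdot4^{-j}\sup_{u\in[s,t]}|(E_u-E_s)e_k|.$$
By \eqref{hyp} and the triangle inequality in $L^{q/2}$,
\begin{equation}\label{yinc}
\Big\|\sup_{u\in[s,t]}|y_u-y_s|\Big\|_q\leq2\cdot4^{-j}\beta\sqrt{d(t-s)}.
\end{equation}
As $y_0=0$, summing over $I_j,\ldots,I_{J-1}$ yields
\begin{equation}\label{ysize}
\big\||y_{t_j}|\big\|_q\leq C\beta\sqrt d\,2^{-3j/2},\qquad j_0\leq j\leq J.
\end{equation}
Taking $j=j_0$, we see that the last term of \eqref{Rkk} has $L^{q/2}$ norm at most $C\beta^2d/\varepsilon$.

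\emph{Step 3: chaining.} Fix $j$, and for $z:I_j\to\R^d$ consider the random seminorm
$$[z]_j=\Big(\int_{I_j}z_t^\top d\Lambda_t\,z_t\Big)^{1/2}.$$
By \eqref{Q}, $\Lambda(I_j)\preceq Q_{t_{j+1}}^{-1}\preceq2^{j+1}\varepsilon^{-1}I$. This gives two pathwise bounds. If $z$ takes the constant values $z_1,z_2,\ldots$ on the intervals of a partition of $I_j$, then
\begin{equation}\label{step}
[z]_j^2\leq2^{j+1}\varepsilon^{-1}\sum_a|z_a|^2.
\end{equation}
For any bounded $z$,
\begin{equation}\label{crude}
[z]_j^2\leq\tr\Lambda(I_j)\,\sup_t|z_t|^2\leq2^{j+1}\varepsilon^{-1}d\,\sup_t|z_t|^2.
\end{equation}

For $t\in[t_{j+1},t_j)$ and $0\leq i\leq j$, let $\pi_i(t)$ be the largest point of $t_{j+1}+2^i\mathbb Z$ not exceeding $t$. Then
$$y_t=y_{t_{j+1}}+\sum_{i=0}^{j-1}\big(y_{\pi_i(t)}-y_{\pi_{i+1}(t)}\big)+\big(y_t-y_{\lfloor t\rfloor}\big).$$
We check that each of these $j+2$ functions $z$ satisfies
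\begin{equation}\label{piece}
\big\|[z]_j\big\|_q^2\leq C\,4^{-j}\beta^2d/\varepsilon.
\end{equation}
For the constant function this follows from \eqref{step} and \eqref{ysize}. The $i$-th function in the sum has $2^{j-i}$ steps. Each of its values is either zero or an increment of $y$ over an interval of length $2^i$. So \eqref{step} and \eqref{yinc} give the bound
$$C\,2^j\varepsilon^{-1}\cdot2^{j-i}\cdot16^{-j}\beta^2d\,2^i=C\,4^{-j}\beta^2d/\varepsilon.$$
For the last function, apply \eqref{yinc} to each of the $2^j$ unit intervals. Since $2^{j/q}\leq e$, we get $\|\sup_t|z_t|\|_q\leq C4^{-j}\beta\sqrt d$. Then \eqref{crude} and $d\leq h\leq2^j$ give \eqref{piece}.

By the triangle inequality, $\|[y]_j\|_q^2\leq CJ^24^{-j}\beta^2d/\varepsilon$. The integral in \eqref{err} is at most $\sum_j4^{j+1}[y]_j^2$, so its $L^{q/2}$ norm is at most $CJ^3\beta^2d/\varepsilon$.
\end{proof}

\subsection*{Proof of Theorem \ref{T:main}}

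We return to the martingale $M$ of Section \ref{S:mart}. Let $L$ be an integer with $K\leq L\leq n$, and let $N=\lceil n/L\rceil\leq2n/L$. We shall construct a Brownian motion $(\cW_t)_{t\geq0}$ with covariance $\Sigma$ and take $W(t)=\cW_{nt}/\sqrt n$. Whatever the construction, we have, for each $k$ and all $q\geq2$,
\begin{equation}\label{grid}
\sup_{t\leq n}\big|\bar S_t^{(k)}-\cW_t(k)\big|\leq\max_{b\leq N}\big|M_{bL}(k)-\cW_{bL}(k)\big|+O_k,\qquad\|O_k\|_q\leq CN^{1/q}\sqrt{qL}.
\end{equation}
Here $O_k$ is the sum of three maxima over $b\leq N$: that of $|\bar S^{(k)}_{bL}-M_{bL}(k)|$, and those of the oscillations of $\bar S^{(k)}$ and of $\cW(k)$ on the block $[(b-1)L,bL]$. For fixed $b$, these three variables have norm at most $C\sqrt{qL}$, by Proposition \ref{P:approx}, \eqref{subg} and \eqref{bdg} respectively.

Let $\zeta_1,\ldots,\zeta_N$ be i.i.d.\ $\cN(0,I)$ and independent of $\cG_\infty$. In block $b$ we use $\zeta=\zeta_b$ and the filtration
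$$\cH_t=\cG_{(b-1)L+t}\vee\sigma(\zeta_1,\ldots,\zeta_{b-1}).$$
The Gaussian vector produced in a block is then independent of those produced earlier. We also use the transfer theorem \cite[Theorem 6.10]{Kal}: for random elements of Polish spaces, if $Z$ has the law of $Z^*$ and $(Z^*,Y^*)$ is given, then an extension of the probability space carries $Y$ such that $(Z,Y)$ has the law of $(Z^*,Y^*)$.

\medskip
\noindent\emph{Part 1.} Let $\delta=(K/n)^{1/5}$ and $L=\lceil n\delta^2\rceil$. Then $K\leq L\leq n$ and $L\leq2n\delta^2$. Put
$$D_b=M_{bL}-M_{(b-1)L},\qquad\Gamma_b=\sum_{m=(b-1)L+1}^{bL}\Sigma_m,\qquad\Gamma_b'=(1+\delta)\Gamma_b+\delta LI.$$
We have $\tr\Gamma_b\leq CLd$. Proposition \ref{P:bracket} with $q=2$ gives $\E[\|A_{bL}-A_{(b-1)L}-\Gamma_b\|_\HS^2]\leq Cd^2L$. So Proposition \ref{P:freeze} provides independent vectors $Z_b$ with laws $\cN(0,\Gamma_b')$ such that
$$\E\big[|D_b-Z_b|^2\big]\leq C(\delta Ld+d^2\delta^{-2}).$$

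The vectors $Z_b'=(L\Sigma)^{1/2}(\Gamma_b')^{-1/2}Z_b$ are i.i.d.\ $\cN(0,L\Sigma)$. The Powers--St\o rmer inequality \cite[Lemma 4.1]{PS} states that $\|\Gamma^{1/2}-\widetilde\Gamma^{1/2}\|_\HS^2\leq\|\Gamma-\widetilde\Gamma\|_{\tr}$ for positive semidefinite $\Gamma,\widetilde\Gamma$. Thus
$$\E\big[|Z_b-Z_b'|^2\big]=\big\|(\Gamma_b')^{1/2}-(L\Sigma)^{1/2}\big\|_\HS^2\leq C\delta Ld+\sum_{m=(b-1)L+1}^{bL}\|\Sigma_m-\Sigma\|_{\tr}.$$
By Proposition \ref{P:cov}, $\sum_{m\geq1}\|\Sigma_m-\Sigma\|_{\tr}\leq CdK$.

By transfer, choose $\cW$ with $\cW_{bL}-\cW_{(b-1)L}=Z_b'$ for $b\leq N$. The vectors $D_b-Z_b'$ are martingale differences for the filtration $\cG_{bL}\vee\sigma(\zeta_1,\ldots,\zeta_b)$. Doob's inequality, applied to each coordinate, gives
$$\frac1{nd}\sum_k\E\Big[\max_{b\leq N}|M_{bL}(k)-\cW_{bL}(k)|^2\Big]\leq C\Big(\delta+\frac d{\delta^2L}+\frac Kn\Big)\leq C\delta.$$
Finally, \eqref{grid} with $q=4$ gives $\E[O_k^2]/n\leq CN^{1/2}L/n\leq C\delta$. Hence $\E[\Delta_2^2]\leq C\delta$, as required. The necessity of $K=o(n)$ follows from the first part of Theorem \ref{T:lower}.

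\medskip
\noindent\emph{Part 2.} By enlarging $C$ we may assume that $n$ is large. Let
$$q=4+\log n,\qquad\varepsilon=\Big(\frac{K\log^5n}n\Big)^{1/3}\leq1.$$
Let $h$ be the least power of two that is at least $d$. Define $L$ by requiring $L+h$ to be the largest power of two not exceeding $n\varepsilon$. Since $h\leq6K$ and $n\varepsilon\geq n\varepsilon^3=K\log^5n$, we have
\begin{equation}\label{Lsize}
\tfrac14K\log^5n\leq\tfrac14n\varepsilon\leq L\leq n\varepsilon,\qquad N\leq8/\varepsilon.
\end{equation}
Add to the filtration $(\cG_t)$ an independent standard $d$-dimensional Brownian motion $B$, and put
$$M'=M+\sqrt\varepsilon\,B,\qquad G=\Sigma+\varepsilon I.$$
Then $\br{M'}_t-\varepsilon tI=A_t$ is nondecreasing, and $\br{M'}_t-tG=A_t-t\Sigma$.

For $m>L$, Proposition \ref{P:cov} and \eqref{Lsize} give $|\Sigma_m(k,\ell)-\Sigma(k,\ell)|\leq C/n$. Together with Proposition \ref{P:bracket}, this shows that the increments of $M'$ in each block $b\geq2$ satisfy \eqref{hyp} with $\beta=Cq$. We apply Proposition \ref{P:damp} in these blocks, and denote by $R_b$ the resulting matrices, which are $\cG_{bL}$-measurable. In the first block we take the modified martingale to be zero, and $R_1=(L+h)G$. Concatenation gives a continuous $(\cG_t)$-martingale $\tM$ on $[0,NL]$.

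Fix $k$ and let
$$\Psi_k=\br{M'-\tM}_{NL}(k,k)+\sum_{b=1}^NR_b(k,k).$$
Each block $b\geq2$ contributes at most $CK\varepsilon^{-1}\log^5n=Cn\varepsilon^2$ to $\|\Psi_k\|_{q/2}$. By Proposition \ref{P:bracket} and \eqref{Lsize}, the first block contributes at most $C(L+q\sqrt L)\leq Cn\varepsilon$. Therefore
\begin{equation}\label{Psi}
\|\Psi_k\|_{q/2}\leq Cn\varepsilon.
\end{equation}

By Proposition \ref{P:complete}, the vectors $Z_b=\tM_{bL}-\tM_{(b-1)L}+R_b^{1/2}\zeta_b$ are i.i.d.\ $\cN(0,(L+h)G)$. Write
$$(L+h)G=L\Sigma+G',\qquad G'=h\Sigma+(L+h)\varepsilon I\succeq0,$$
and note that $G'(k,k)\leq Cn\varepsilon^2$. By transfer, $Z_b=\cW_{bL}-\cW_{(b-1)L}+Z_b''$, where $\cW$ is a Brownian motion with covariance $\Sigma$ and the $Z_b''$ are i.i.d.\ $\cN(0,G')$. Consequently
$$M_{bL}-\cW_{bL}=(M'-\tM)_{bL}-\sum_{i\leq b}R_i^{1/2}\zeta_i-\sqrt\varepsilon\,B_{bL}+\sum_{i\leq b}Z_i''.$$

For each of these four terms, the maximum over $b\leq N$ of the modulus of the $k$-th coordinate has $L^q$ norm at most $C\sqrt{qn\varepsilon}$. For the first, use \eqref{bdg} and \eqref{Psi}. Given $\cG_\infty$, the second is a sum of independent centred Gaussian variables with total variance at most $\Psi_k$, so the same two bounds apply. The last two are Gaussian random walks with total variance at most $Cn\varepsilon$.

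Since $N^{1/q}\leq C$, we also have $\|O_k\|_q\leq C\sqrt{qn\varepsilon}$ in \eqref{grid}. Taking the maximum over $k$ costs a factor $d^{1/q}\leq C$. Hence
$$\|\Delta_\infty\|_q\leq C\sqrt{q\varepsilon}\leq C\Big(\frac{K\log^8n}n\Big)^{1/6},$$
and the proof is complete.\qed

\subsection*{Proof of Corollary \ref{C:cor}}

Call $k\in\{1,\ldots,K\}$ exceptional if $\omega_k\leq\log K$. Such a $k$ is determined by $T_k$ and by the positions of the at most $\log_2\log K$ nonzero binary digits of $T_k-k$. So there are at most $(3+\log_2K)^{1+\log_2\log K}=K^{o(1)}$ exceptional rows. By Proposition \ref{P:cov}, $W^{(1)},\ldots,W^{(K)}$ are independent with bounded variances, and $\Sigma(k,k)=1+o(1/\log K)$ uniformly over the other rows.

\begin{enumerate}
\item Let $F$ be bounded and Lipschitz on $C[0,1]$. By Chebyshev's inequality, $K^{-1}\sum_{k=1}^KF(W^{(k)})$ converges in probability to the integral of $F$ against Wiener measure. Replacing $W$ by $U_n$ changes this average by at most $\sqrt3\,\mathrm{Lip}(F)\Delta_2$, which tends to $0$ by Theorem \ref{T:main}.

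\item By the usual Gaussian tail estimate, $\P(W^{(k)}(1)>b_K+y/\alpha_K)$ is at most $K^{-c}$ for exceptional $k$ and large $K$, and equals $(1+o(1))e^{-y}/K$ uniformly over the other $k$. This gives the statement for $W$. It transfers to $U_n$, because Theorem \ref{T:main} gives $\E[\alpha_K\Delta_\infty]\leq C(K\log^{11}n/n)^{1/6}\to0$.\qed
\end{enumerate}

\section{Appendix}

The equality in the next lemma is classical. The inequality is due to Massey, Costello and Justesen \cite{MCJ}, and we include its short proof.

\begin{lemma}\label{L:weight}
If a nonzero polynomial $u\in\F_2[x]$ vanishes at $1$ to order exactly $v$, then
$$w(u)\geq w\big((1+x)^v\big)=2^{\theta(v)}.$$
\end{lemma}
\begin{proof}
The polynomial $(1+x)^v$ is the product of the $1+x^{2^i}$ over the positions $i$ of the nonzero binary digits of $v$. Its expansion has $2^{\theta(v)}$ distinct terms.

For the inequality, suppose $\deg u<2^h$ and argue by induction on $h$, the case $h=0$ being clear. With $H=2^{h-1}$, write
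$$u=u_0+x^Hu_1=(u_0+u_1)+(1+x)^Hu_1,\qquad\deg u_0,\ \deg u_1<H.$$
If $v<H$, then $u_0+u_1$ vanishes to order exactly $v$, and $w(u)\geq w(u_0+u_1)\geq2^{\theta(v)}$. If $v\geq H$, then $(1+x)^H$ divides $u_0+u_1$, which forces $u_0=u_1$. In this case $u_1$ vanishes to order exactly $v-H<H$, and $w(u)=2w(u_1)\geq2^{1+\theta(v-H)}=2^{\theta(v)}$.
\end{proof}

\begin{lemma}\label{L:sum}
If $T$ is a power of two, then $\sum_{v=0}^{T-1}\rho^{2^{\theta(v)}}\leq C\sqrt T$.
\end{lemma}
\begin{proof}
Since $\rho<1$, we have $\rho^y\leq Cy^{-2}$ for $y\geq1$. The sum is therefore at most $C\sum_{v<T}4^{-\theta(v)}=C(5/4)^{\log_2T}$, and $5/4<\sqrt2$.
\end{proof}

\end{document}
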